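\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the diffusive limit for Langevin dynamics\\ with space-time periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Joubaud, Pavliotis and Stoltz for a Langevin particle subject to a force that is periodic in space and in time. The steady state, the solution of the Poisson equation and the positivity of the effective diffusion matrix are all deduced from one Girsanov identity, obtained by adding a cubic polynomial to the trajectory. Hypoellipticity, the ergodic theory of Harris chains and weighted Sobolev estimates are not needed. The proof covers every forcing strength and every initial law. It also shows that the solution of the Poisson equation has a bounded gradient, and it gives an explicit lower bound on the diffusion matrix.
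\end{abstract}

\tableofcontents

\section{Introduction}

A Brownian particle in a periodic medium, driven by a force that oscillates in time, is a basic model of a molecular motor~\cite{Reimann}. Over long times the particle travels at a constant mean velocity, which need not vanish when the force has mean zero~\cite{CM}. Its fluctuations around this motion are diffusive. The classical way to prove the latter fact is to solve a Poisson equation, write the centered position as a martingale plus a small term, and apply the martingale central limit theorem~\cite{BLP,KV,CCG}.

For a particle with inertia, the difficulty lies in the Poisson equation. The generator is degenerate, the momenta are unbounded, and out of equilibrium the steady state is not explicit. Hairer and Pavliotis~\cite{HP} treated time-independent forces by means of global hypoelliptic estimates. The space-time periodic case is due to Joubaud, Pavliotis and Stoltz~\cite[Section~4.2]{JPS}. They construct the steady state from Harris' theorem, and obtain its smoothness and positivity from H\"ormander's theorem and a control argument. They then bound the derivatives of the solution of the Poisson equation by the inductive weighted estimates of Talay and Kopec~\cite{Talay,Kopec}. The last step can be shortened by combining hypoellipticity with general results on additive functionals such as those of~\cite{CCG}. That route still calls for separate theories for ergodicity, for regularity and for the support of the steady state. We show here that one elementary identity does all three jobs.

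\bigskip

Let $\Lambda$ be a lattice of full rank in $\RR^d$ and $\M=\RR^d/\Lambda$. The dynamics is
\begin{equation}
\label{eq:Langevin}
\left\{
\begin{aligned}
dq_t & = M^{-1}p_t\,dt,\\
dp_t & = b(t,q_t)\,dt-\gamma M^{-1}p_t\,dt+\sigma\,dW_t,
\end{aligned}
\right.
\qquad b=-\nabla V+\eta F,\qquad \sigma=\sqrt{\frac{2\gamma}{\beta}}.
\end{equation}
Here $M$ is a symmetric positive definite matrix, $\gamma,\beta>0$, $\eta\in\RR$ is arbitrary, and $W$ is a standard Brownian motion in $\RR^d$, independent of the initial condition. Our only hypothesis is the one made in~\cite{JPS}.

\begin{assumption}
The functions $V(q)\in\RR$ and $F(t,q)\in\RR^d$ are smooth and $\Lambda$-periodic in~$q$, and $F$ has period $T>0$ in~$t$.
\end{assumption}

\subsection*{Results and organization of the paper}

A particle started at $z+v$ can be made to reach, at time $T$, the same state as a particle started at $z$. The change of noise that achieves this is bounded by a multiple of $|v|$, whatever $z$ is. Girsanov's theorem then gives
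\begin{equation}
\label{eq:intro}
\EE_{z+v}\big[f(q_T,p_T)\big]=\EE_z\big[f(q_T,p_T)\,R_v\big],
\end{equation}
with a weight $R_v>0$ that is controlled uniformly in~$z$. We use this identity in three ways.
\begin{enumerate}[(1)]
\item Since $R_v$ is not too small, the laws of the two particles overlap. The evolution over one period is therefore a contraction modulo constants, which produces the steady state (Proposition~\ref{prop:steady}).
\item Since $R_v$ is smooth in $v$, the evolution over one period is smoothing. The Poisson equation is then solved by a geometric series, and the solution has bounded derivatives (Proposition~\ref{prop:Poisson}). The invariance principle follows from It\^o's formula (Theorem~\ref{thm:main}).
\item When $v$ is a lattice translation, the Cauchy--Schwarz inequality in~\eqref{eq:intro} bounds the diffusion matrix from below.
\end{enumerate}

The individual devices have precedents. Identity~\eqref{eq:intro}, including the choice of a cubic, is the coupling by change of measure of Guillin and Wang~\cite{GW}, who built on~\cite{ATW}. The contraction in~(1) is a stripped-down form of the argument of Hairer and Mattingly~\cite{HM}, with a distance of the kind used by Eberle and Majka~\cite{EM}. The closest precedent for~(2) is the work of Ye and Zhang~\cite{YZ}. They solve the Poisson equation for equilibrium Langevin dynamics in $\RR^d$ at large friction, by combining a known Wasserstein contraction with a Bismut formula. Step~(3) is an instance of the Chapman--Robbins inequality~\cite{CR}, in the spirit of the fluctuation-response inequalities of~\cite{DS}. The use of a second Poisson equation to control the quadratic variation is taken from~\cite{HP}. Our contribution is the observation that, for the dynamics~\eqref{eq:Langevin}, the single identity~\eqref{eq:intro} supplies everything the theorem requires.

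Section~\ref{sec:steady} introduces the steady state and Section~\ref{sec:diffusive} states the diffusive limit. All proofs are in Section~\ref{sec:proofs}. They use no result of~\cite{JPS}. Besides basic stochastic calculus (the It\^o and Girsanov formulas and the Burkholder--Davis--Gundy inequality), they rely on Kolmogorov's backward equation and on the martingale central limit theorem, both stated where they are used.

\section{The periodic steady state}
\label{sec:steady}

We solve~\eqref{eq:Langevin} in $\RR^{2d}$ and write $Z_t=(q_t,p_t)$, so that $q_t$ is the unwrapped position. Functions on $\M\times\RR^d$ are identified with functions on $\RR^{2d}$ that are $\Lambda$-periodic in~$q$, which we simply call periodic. The extended phase space is $\cE=(\RR/T\mathbb{Z})\times\M\times\RR^d$, and the generator is
\[
\cA=M^{-1}p\cdot\nabla_q+\big(b(t,q)-\gamma M^{-1}p\big)\cdot\nabla_p+\frac{\gamma}{\beta}\Delta_p .
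\]
We write $\EE_{t,z}$ for the expectation given $Z_t=z$, and $\EE_z=\EE_{0,z}$. The evolution over one period is
\[
Pf(z)=\EE_z f(Z_T).
\]
Since $b$ is periodic in time, $P^nf(z)=\EE_zf(Z_{nT})$. Constants denoted by $C$ may change from line to line.

Integrating the second equation of~\eqref{eq:Langevin} gives
\begin{equation}
\label{eq:momentum}
p_t=\rme^{-\gamma tM^{-1}}p_0+U_t,\qquad
K_m:=\sup_{z}\,\sup_{k\in\mathbb{N}}\,\EE_z\Big[\sup_{k\leq t\leq k+1}|U_t|^m\Big]<\infty\quad(m\geq1).
\end{equation}
Indeed, $U_t=\int_0^t\rme^{-\gamma(t-s)M^{-1}}\big(b(s,q_s)\,ds+\sigma\,dW_s\big)$ is the sum of a uniformly bounded term and of a stable Ornstein--Uhlenbeck process started at~$0$.

\begin{prop}[Steady state]
\label{prop:steady}
There is exactly one probability measure $\pi$ on $\M\times\RR^d$ that is invariant under~$P$. It has moments of all orders, and $P^nf(z)\to\pi(f)$ for every $z$ and every periodic Borel function $f$ of polynomial growth.
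\end{prop}

The steady state on $\cE$ is the probability measure $\psi_\eta$ obtained by transporting $\pi$ over one period:
\begin{equation}
\label{eq:psi}
\psi_\eta(f)=\frac1T\int_0^T\EE_\pi f(t,Z_t)\,dt .
\end{equation}
By the uniqueness of $\pi$, it is the measure denoted by $\psi_\eta$ in~\cite{JPS}. It has a density (see Remark~\ref{rem:density}), but we shall not need this.

\section{Diffusive behavior over long times}
\label{sec:diffusive}

\subsection{The Poisson equation}

Let $\sC$ be the space of smooth functions on $\cE$ whose derivatives with respect to $z=(q,p)$, of every order at least one, are bounded. Each $f\in\sC$ satisfies $|f|\leq C(1+|p|)$.

\begin{prop}
\label{prop:Poisson}
For every $f\in\sC$ there is $\Phi^f\in\sC$ such that
\begin{equation}
\label{eq:Poisson}
(\partial_t+\cA)\Phi^f=f-\psi_\eta(f),\qquad \psi_\eta(\Phi^f)=0 .
\end{equation}
It is the only classical solution on $\cE$ with polynomial growth in~$p$.
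\end{prop}

\subsection{The effective diffusion matrix}

The components of $M^{-1}p$ belong to $\sC$. Let $\cV_\eta=\psi_\eta(M^{-1}p)$ be the mean velocity, and let $\Phi_\eta=(\Phi_{\eta,1},\dots,\Phi_{\eta,d})$ solve~\eqref{eq:Poisson} componentwise for $f=M^{-1}p$. The rescaled position is
\[
Q^{\eta,\eps}_t=\eps\,q_{t/\eps^2}-\frac{t}{\eps}\,\cV_\eta .
\]

\begin{theorem}
\label{thm:main}
Let $\sD_\eta$ be the symmetric matrix defined by
\begin{equation}
\label{eq:D}
\xi\cdot\sD_\eta\xi=\frac{\gamma}{\beta}\int_\cE\big|\nabla_p(\xi\cdot\Phi_\eta)\big|^2\,d\psi_\eta,\qquad \xi\in\RR^d.
\end{equation}
For every law of $Z_0$ and every $\tau>0$, as $\eps\to0$,
\begin{equation}
\label{eq:CLT}
\big(Z_0,\;Q^{\eta,\eps}-Q^{\eta,\eps}_0\big)\Longrightarrow\big(Z_0,\;\sqrt2\,\sD_\eta^{1/2}B\big)
\qquad\text{in }\RR^{2d}\times C([0,\tau];\RR^d),
\end{equation}
where $B$ is a standard Brownian motion independent of $Z_0$. The matrix $\sD_\eta$ is positive definite. More precisely,
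\begin{equation}
\label{eq:lower}
\xi\cdot\sD_\eta\xi\geq\frac{(\xi\cdot\ell)^2}{2T\big(\rme^{c|\ell|^2}-1\big)},\qquad \xi\in\RR^d,\quad \ell\in\Lambda\setminus\{0\},
\end{equation}
where $c=\beta c_0$ and $c_0>0$ depends only on $T$, $M$, $\gamma$ and $\|\nabla_qb\|_\infty$.
\end{theorem}

\begin{remark}[The starting point of the limit]
In~\cite{JPS} the dynamics starts from the steady state, and the limiting Brownian motion is said to start from the position marginal of that state. This needs a small correction: $Q_0^{\eta,\eps}=\eps q_0$ tends to~$0$, and the proof in~\cite{JPS} concerns the increments. Both possible readings follow from~\eqref{eq:CLT}. The process $Q^{\eta,\eps}$ itself converges to $\sqrt2\,\sD_\eta^{1/2}B$. If the initial position is left unscaled, the process $q_0+Q^{\eta,\eps}-Q_0^{\eta,\eps}$ converges to $q_0+\sqrt2\,\sD_\eta^{1/2}B$, which for $Z_0\sim\pi$ is the limit described in~\cite{JPS}.
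\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:steady}}
\label{sec:proof_steady}

We state two lemmas, deduce the proposition, and then prove the lemmas. The first is the identity announced in the introduction.

\begin{lemma}[Shift of the initial condition]
\label{lem:shift}
For all $z,v\in\RR^{2d}$ there is a random variable $R_v>0$ such that, for every Borel function $f$ on $\RR^{2d}$ of polynomial growth,
\begin{equation}
\label{eq:shift}
Pf(z+v)=\EE_z\big[f(Z_T)R_v\big].
\end{equation}
With a constant $c$ as described in Theorem~\ref{thm:main},
\begin{equation}
\label{eq:moments}
\EE_zR_v=1,\qquad \EE_zR_v^m\leq\exp\Big(\frac{m(m-1)}{2}\,c|v|^2\Big)\quad(m\in\mathbb{Z}).
\end{equation}
Moreover $v\mapsto R_v$ is a $C^\infty$ map from $\RR^{2d}$ to $L^2$, and each of its derivatives at $v=0$ is bounded in $L^2$ uniformly in~$z$.
\end{lemma}

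For a constant $A>0$ and a periodic Borel function $f$, set
\[
[f]=\sup_{z,z'}\frac{|f(z)-f(z')|}{A+|p-p'|},\qquad z=(q,p),\quad z'=(q',p').
\]
This seminorm is finite for bounded functions and, since $\M$ is compact, for Lipschitz functions.

\begin{lemma}[Contraction]
\label{lem:contraction}
There are $A>0$ and $\theta<1$ such that $[Pf]\leq\theta[f]$ whenever $[f]<\infty$.
\end{lemma}

\paragraph{Construction of $\pi$.}
Let $f$ be periodic with $|f|\leq1$. Then $[P^nf]\leq2\theta^n/A$, so that by~\eqref{eq:momentum}
\[
|P^{n+1}f(z)-P^nf(z)|\leq\EE_z\big|P^nf(Z_T)-P^nf(z)\big|\leq C\theta^n(1+|p|).
\]
The laws of $Z_{nT}$ on $\M\times\RR^d$ therefore converge in total variation. Their limit $\pi$ is invariant, and it does not depend on $z$ because $[P^nf]\to0$. By~\eqref{eq:momentum}, every moment of these laws is bounded in~$n$. Hence $\pi$ has all moments and, by truncation, $P^nf(z)\to\pi(f)$ for $f$ of polynomial growth. Finally, if $\pi'$ is invariant and $f$ is bounded, then $\pi'(f)=\pi'(P^nf)\to\pi(f)$. \qed

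\paragraph{Proofs of the two lemmas.}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $\phi_v:[0,T]\to\RR^d$ be the polynomial of degree at most three such that $(\phi_v,M\dot\phi_v)$ equals $v$ at time $0$ and vanishes at time~$T$. It depends linearly on~$v$. With $Z$ started at $z$, set
\[
Z'_t=Z_t+\big(\phi_v(t),M\dot\phi_v(t)\big),\qquad
h_v(t)=\frac1\sigma\Big(M\ddot\phi_v(t)+\gamma\dot\phi_v(t)+b(t,q_t)-b\big(t,q_t+\phi_v(t)\big)\Big).
\]
Then $Z'_0=z+v$ and $Z'_T=Z_T$. Substitution shows that $Z'$ solves~\eqref{eq:Langevin} with $W_t$ replaced by $W'_t=W_t+\int_0^th_v\,ds$. Since $b$ is Lipschitz in $q$ and $\sigma^{-2}=\beta/(2\gamma)$, we have the deterministic bound $\int_0^T|h_v|^2dt\leq c|v|^2$. By Girsanov's theorem, $W'$ is a Brownian motion under the probability measure with density
\[
R_v=\exp\Big(-\int_0^Th_v\cdot dW-\frac12\int_0^T|h_v|^2\,dt\Big).
\]
Uniqueness in law for~\eqref{eq:Langevin} gives~\eqref{eq:shift}. Next, $R_v^m$ is the product of an exponential martingale at time $T$ and of $\exp\big(\frac12m(m-1)\int_0^T|h_v|^2dt\big)$, which gives~\eqref{eq:moments}.

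The derivatives of $h_v(t)$ with respect to $v$, of every order at least one, are bounded by deterministic constants independent of $(t,z,v)$. By Taylor's formula and the Burkholder--Davis--Gundy inequality, $v\mapsto\log R_v$ is thus $C^\infty$ with values in every $L^m$, $m<\infty$. Its derivatives are bounded uniformly in $z$ and locally uniformly in~$v$. By~\eqref{eq:moments} and H\"older's inequality, the chain rule applies in $L^2$. Each derivative of $R_v$ is then $R_v$ times a polynomial in the derivatives of $\log R_v$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Fix $z,z'$ and put $r=|p-p'|$ and $v=z'-z$. By periodicity we may assume that $|q-q'|\leq\rho$, where $\rho$ is the diameter of~$\M$. In view of~\eqref{eq:shift}, the measure $S\mapsto\EE_z[(1\wedge R_v)\mathbf{1}_S(Z_T)]$ lies below both the law of $Z_T$ started at $z$ and the law of $Z_T$ started at~$z'$. By Jensen's inequality and~\eqref{eq:moments} with $m=-1$, its mass is
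\[
\EE_z[1\wedge R_v]\geq\EE_z\frac{1}{1+R_v^{-1}}\geq\frac{1}{1+\rme^{c(\rho^2+r^2)}}=:\delta(r).
\]
Placing this measure on the diagonal, we couple the two laws so that the two states coincide with probability at least $\delta(r)$. Under any coupling, \eqref{eq:momentum} shows that the mean distance between the two momenta is at most $ar+2K_1$, where $a=\|\rme^{-\gamma TM^{-1}}\|<1$. Therefore
\[
\frac{|Pf(z)-Pf(z')|}{A+r}\leq[f]\,\Theta(r),\qquad
\Theta(r)=\frac{A\big(1-\delta(r)\big)+ar+2K_1}{A+r}.
\]
Choose $r_0$ with $(1-a)r_0>2K_1$, and then $A$ with $A\delta(r_0)>2K_1$. The first choice gives $\Theta<1$ on $[r_0,\infty)$ and the second gives $\Theta<1$ on $[0,r_0]$. As $\Theta$ is continuous and tends to $a$ at infinity, $\theta=\sup\Theta<1$.
\end{proof}

\begin{remark}[Densities]
\label{rem:density}
Fix $t>0$ and $w\in\RR^{2d}$. In the proof of Lemma~\ref{lem:shift}, take a cubic for which $(\phi,M\dot\phi)$ vanishes at time $0$ and equals $w$ at time $t$, as in~\cite{Wang}. This gives $\EE_zf(Z_t)=\EE_z[f(Z_t+w)R]$ with $R>0$. The law $\mu$ of $Z_t$ is thus equivalent to all its translates. Since $\int\mu(S+w)\,dw$ is the Lebesgue measure of $S$, the law $\mu$ is equivalent to Lebesgue measure. Hence $\pi$ and $\psi_\eta$ have densities.
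\end{remark}

\subsection{Proof of Proposition~\ref{prop:Poisson}}

We use Kolmogorov's backward equation in the following form, which requires no ellipticity (see~\cite[Chapter~5]{Friedman} or~\cite[Section~2.9]{Krylov}). Let $f\in\sC$, and let $u\in\sC$ be independent of time. Then the periodic function
\begin{equation}
\label{eq:FK}
w_u(t,z)=\EE_{t,z}\Big[u(Z_T)-\int_t^Tf(s,Z_s)\,ds\Big],\qquad0\leq t\leq T,
\end{equation}
is $C^1$ in $t$ and smooth in $z$, and it solves $(\partial_t+\cA)w_u=f$. Its derivatives in $z$ of order at least one are jointly continuous and bounded. These bounds come from differentiating under the expectation: the noise is additive and the drift has bounded derivatives, so Gronwall's lemma bounds the derivatives of $z\mapsto Z_s$ by deterministic constants.

It remains to choose $u$ so that $w_u$ is periodic in time.

\paragraph{The fixed point.}
We may assume that $\psi_\eta(f)=0$. Let $g=w_0(0,\cdot)$. Then $g\in\sC$, so $[g]<\infty$, and $\pi(g)=-T\psi_\eta(f)=0$ by~\eqref{eq:psi}. Since $w_u(0,\cdot)=Pu+g$ and $w_u(T,\cdot)=u$, we must solve $u=Pu+g$. By Lemma~\ref{lem:contraction} and the invariance of $\pi$,
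\[
|P^ng(z)|=\Big|\int\big(P^ng(z)-P^ng(z')\big)\,\pi(dz')\Big|\leq C\theta^n(1+|p|).
\]
Hence $u=\sum_{n\geq0}P^ng$ is a solution, and $[u]\leq[g]/(1-\theta)$.

\paragraph{Regularity.}
Fix $z=(q,p)$ and let $\kappa=u(q,\rme^{-\gamma TM^{-1}}p)$. By~\eqref{eq:momentum}, $|u(Z_T)-\kappa|\leq[u](A+|U_T|)$, which is bounded in $L^2$ uniformly in~$z$. Lemma~\ref{lem:shift} gives
\[
Pu(z+v)-\kappa=\EE_z\big[(u(Z_T)-\kappa)R_v\big].
\]
Differentiating in $v$ at $v=0$ and using the Cauchy--Schwarz inequality, we obtain $Pu\in\sC$. Thus $u=Pu+g\in\sC$, and~\eqref{eq:FK} applies.

Since $w_u(0,\cdot)=w_u(T,\cdot)$, the function $w_u$ extends to a function $w$ on $\cE$ that is continuous together with all its derivatives in~$z$. It satisfies $w(t,\cdot)=u+\int_0^t(f-\cA w)(s,\cdot)\,ds$ for all $t\in\RR$, so by induction it is also smooth in~$t$. We set $\Phi^f=w-\psi_\eta(w)$.

\paragraph{Uniqueness.}
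Let $\chi$ be the difference of two classical solutions of polynomial growth. By It\^o's formula $\chi(t,Z_t)$ is a local martingale, and by~\eqref{eq:momentum} it is a martingale. Hence $\chi(0,\cdot)=P^n\chi(0,\cdot)$ for all~$n$, and $\chi(0,\cdot)$ is constant by Proposition~\ref{prop:steady}. For $0\leq t\leq T$, the function $\chi(t,z)=\EE_{t,z}\chi(0,Z_T)$ equals the same constant, which vanishes since $\psi_\eta(\chi)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The martingale central limit theorem~\cite[Theorem~7.1.4]{EK} is used in the following form. Let $N^\eps$ be continuous martingales in $\RR^d$ started at~$0$, and let $\Sigma$ be a constant matrix. If $\langle N^\eps\rangle_t\to t\Sigma$ in probability for each $t$, then $N^\eps\Rightarrow\Sigma^{1/2}B$ in $C([0,\tau];\RR^d)$ for each~$\tau$.

\paragraph{Convergence to a Brownian motion.}
By conditioning and dominated convergence, it suffices to prove~\eqref{eq:CLT} for a deterministic initial condition~$z$. For $f\in\sC$, It\^o's formula gives
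\begin{equation}
\label{eq:Ito}
\int_0^t\big(f(s,Z_s)-\psi_\eta(f)\big)\,ds=\Phi^f(t,Z_t)-\Phi^f(0,z)-\sigma\int_0^t\nabla_p\Phi^f(s,Z_s)\cdot dW_s .
\end{equation}
Since $|\Phi^f|\leq C(1+|p|)$ and $\nabla_p\Phi^f$ is bounded, the right-hand side is $\mathrm{O}(1+\sqrt t)$ in~$L^2$. The time averages of every $f\in\sC$ therefore converge in $L^2$ to $\psi_\eta(f)$.

For $f=M^{-1}p$, identity~\eqref{eq:Ito} reads
\begin{equation}
\label{eq:decomposition}
q_t-q_0-t\cV_\eta=\Phi_\eta(t,Z_t)-\Phi_\eta(0,z)-N_t,
\end{equation}
where $N$ is a continuous martingale with
\[
\langle N^i,N^j\rangle_t=\sigma^2\int_0^t\big(\nabla_p\Phi_{\eta,i}\cdot\nabla_p\Phi_{\eta,j}\big)(s,Z_s)\,ds .
\]
The integrand again belongs to $\sC$, so $\eps^2\langle N\rangle_{t/\eps^2}\to2t\sD_\eta$ in~$L^2$. The martingales $-\eps N_{t/\eps^2}$ thus converge weakly to $\sqrt2\,\sD_\eta^{1/2}B$. The other two terms in~\eqref{eq:decomposition} disappear after rescaling, since summing~\eqref{eq:momentum} over unit time intervals gives
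\[
\EE_z\sup_{t\leq\tau/\eps^2}\big|\eps\,\Phi_\eta(t,Z_t)\big|^4\leq C\eps^4\Big(1+|p_0|^4+(1+\tau\eps^{-2})K_4\Big)\longrightarrow0 .
\]
This proves~\eqref{eq:CLT}.

\paragraph{Lower bound on the diffusion matrix.}
Fix $\xi\in\RR^d$ and $\ell\in\Lambda\setminus\{0\}$, and put
\[
H(q,p)=\xi\cdot\big(q-\Phi_\eta(0,q,p)\big),\qquad v=(\ell,0).
\]
By~\eqref{eq:decomposition} at time $T$, we have $H(Z_T)=H(z)+T\xi\cdot\cV_\eta-\xi\cdot N_T$ for every starting point~$z$. In particular $PH-H$ is constant. Since $\Phi_\eta$ is periodic, $H(z+v)-H(z)=\xi\cdot\ell$. Lemma~\ref{lem:shift} now gives
\[
\xi\cdot\ell=PH(z+v)-PH(z)=\EE_z\big[H(Z_T)(R_v-1)\big]=-\EE_z\big[(\xi\cdot N_T)(R_v-1)\big].
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:moments} with $m=2$,
\[
(\xi\cdot\ell)^2\leq\big(\rme^{c|\ell|^2}-1\big)\,\EE_z\big[(\xi\cdot N_T)^2\big].
\]
We integrate in $z$ against~$\pi$. It\^o's isometry and the definitions~\eqref{eq:psi} and~\eqref{eq:D} give $\EE_\pi[(\xi\cdot N_T)^2]=2T\,\xi\cdot\sD_\eta\xi$, which proves~\eqref{eq:lower}. As $\Lambda$ spans $\RR^d$, the matrix $\sD_\eta$ is positive definite. \qed

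\end{document}
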